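\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{clm}[thm]{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathcal F}
\newcommand{\mm}{\mathcal M}
\newcommand{\uu}{\mathcal U}
\newcommand{\fuse}{\sim}
\newcommand{\hmax}{h_{\mathrm{max}}}
\DeclareMathOperator{\ord}{ord}
\setlist[enumerate]{label={\rm(\alph*)}}

\begin{document}

\title{The structure and density of the fusible numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fusible numbers are generated from $0$ by the operation $(x+y+1)/2$, applied to pairs with $|y-x|<1$. Erickson, Nivasch and Xu proved that they have order type $\eps_0$, and that the largest gap $g(n)$ between them in $[n,\infty)$ satisfies $g(n)^{-1}\ge F_{\eps_0}(n-7)$, where $F_\alpha$ is the fast-growing hierarchy. They asked for an upper bound. We prove that
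\[
F_{\eps_0}(n-2)<g(n)^{-1}<F_{\eps_0}(n-1)\qquad\text{for all }n\ge3.
\]

The main step is a proof of Xu's conjecture from 2012, which gives a complete recursive description of the fusible numbers. We also deduce that the fusible numbers below $n$ have order type exactly a tower of $n$ $\omega$'s, that fusibility can be decided in polynomial time, and that the heights of the representations of a fusible number form an interval.
\end{abstract}

\maketitle

\section{Introduction}

Suppose we have a supply of fuses, each of which takes an hour to burn from end to end, at an uneven and unknown speed. If the two ends of a fuse are lit at times $x$ and $y$ with $|y-x|<1$, then it goes out at time
\[
x\fuse y=(x+y+1)/2 .
\]
A well-known puzzle asks us to measure $45$ minutes with two fuses, and its answer is $0\fuse(0\fuse0)=3/4$. Erickson~\cite{Eri} asked which times can be measured with arbitrarily many fuses. These times form the set $\ff$ of \emph{fusible numbers}: the smallest set that contains $0$, and contains $x\fuse y$ whenever it contains $x,y$ with $|y-x|<1$.

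For example, $\ff\cap[0,1)=\{1-2^{-i}:i\in\N\}$, where $\N=\{0,1,2,\ldots\}$. If $x$ is fusible then so is $x+1=(x\fuse x)\fuse(x\fuse x)$. A \emph{representation} of $z\in\ff$ is an expression for $z$ in $0$ and $\fuse$ in which every operation obeys the restriction $|y-x|<1$. Its \emph{height} is its height as a binary tree.

The set $\ff$ is well-ordered~\cite{Xu,ENX}, so each $x\in\ff$ has a successor $s(x)$. Let $g(n)$ be the largest distance between consecutive elements of $\ff\cap[n,\infty)$. Let $\tau_0=1$ and $\tau_{n+1}=\omega^{\tau_n}$, and let $F_\alpha$ denote the fast-growing hierarchy, with $F_{\eps_0}(n)=F_{\tau_n}(n)$ (see Section~\ref{sec_ordinals}). Erickson, Nivasch and Xu~\cite{ENX} proved that $\ff$ has order type $\eps_0$, and that
\begin{equation}\label{eq_old}
g(n)^{-1}\ge F_{\eps_0}(n-7)\qquad\text{for }n\ge8.
\end{equation}
Their analysis led to several true statements about $\ff$ that are unprovable in Peano Arithmetic. To prove~\eqref{eq_old} it is enough to study an explicit subset of $\ff$. An upper bound on $g(n)^{-1}$ has to take all fusible numbers into account, and finding one is a main open problem of~\cite{ENX}.

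\subsection{Our results}

We solve this problem, and show that the best constant in~\eqref{eq_old} is $2$ rather than $7$.

\begin{thm}\label{thm_growth}
For every $n\ge3$ we have
\[
F_{\eps_0}(n-2)<\log_2 g(n)^{-1}<g(n)^{-1}<F_{\eps_0}(n-1).
\]
More precisely, $g(n)=s(n)-n=2^{-d_n}$ for all $n\in\N$, where $d_0=1$, $d_1=3$, $d_2=10$, $F_\omega(10)<d_3<F_\omega(12)$, and
\[
F_{\tau_{n-1}}(d_n+1)<d_{n+1}<F_{\tau_{n-1}}(d_n+2)\qquad\text{for all }n\ge3.
\]
\end{thm}

The proof rests on the following description of $\ff$. It is the Main Conjecture of Xu~\cite{Xu}, which is restated in \cite[Section~7]{ENX} as the assertion that all fusible numbers are \emph{meek}.

\begin{thm}\label{thm_structure}
Let $x\in\ff$, let $m=s(x)-x$, and let $n\ge1$. Then $y\mapsto s^{(n)}(x)\fuse y$ is a bijection
\[
\ff\cap[x+1-2^{1-n}m,\;x+1)\longrightarrow\ff\cap[s(x)+1-2^{1-n}m,\;s(x)+1-2^{-n}m).
\]
\end{thm}

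Here $f^{(n)}$ denotes the $n$-th iterate of $f$. The intervals on the right partition $[1,\infty)$, so Theorem~\ref{thm_structure} determines $\ff$ recursively.

We derive three more consequences. Write $\ord$ for order type, $e(r)$ for the least $k\in\N$ such that $2^kr$ is an integer, and $\hmax(z)$ for the largest height of a representation of $z$.

\begin{thm}\label{thm_more}\
\begin{enumerate}[label={\rm(\arabic*)}]
\item For every $z\in\ff$ we have $\ord(\ff\cap[0,z+1))=\omega^{1+\ord(\ff\cap[0,z))}$. In particular, $\ord(\ff\cap[0,n))=\tau_n$ for all $n\ge1$.
\item Whether a rational number, given in binary, is fusible can be decided in polynomial time.
\item A number $z\in\ff$ has a representation of height $h\in\N$ if and only if $\max\{e(z),2z\}\le h\le\hmax(z)$.
\end{enumerate}
\end{thm}

The bounds in~\cite{ENX} were $\tau_n\le\ord(\ff\cap[0,n))\le\tau_{2n-1}$. That paper also gives a decision algorithm, with no bound on its running time, and it reports experiments suggesting that the heights in (3) form an interval.

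\subsection*{Related work}
Erickson~\cite{Eri} proposed a simpler recursion for $\ff$, which Xu~\cite{Xu} showed to miss some fusible numbers. The corrected recursion is due to Xu, who also pointed out its resemblance to the Hardy hierarchy. The values $d_0,d_1,d_2$ appear in~\cite{Xu}, as does a computation giving $d_3>2\uparrow^9 16$. The identity in Theorem~\ref{thm_more}(1) is stated for the meek numbers in~\cite{ENX}; what is new is that it holds for $\ff$. Later work of Bufetov, Nivasch and Pakhomov~\cite{BNP} and of Nivasch and Shiboli~\cite{NS} concerns the ordinals arising from more general operations and recursions. Our upper bound uses the method of ordinal norms of Buchholz, Cichon and Weiermann~\cite{BCW}; see also Schmitz~\cite{Sch}.

\subsection*{Organization of this paper}
Section~\ref{sec_basic} constructs the meek numbers by bisecting intervals, and establishes their basic properties. Section~\ref{sec_meek} proves Theorem~\ref{thm_structure}. Section~\ref{sec_ordinals} collects what we need about ordinals, and Section~\ref{sec_types} computes order types. Sections~\ref{sec_lower} and~\ref{sec_upper} prove the two halves of Theorem~\ref{thm_growth}. Section~\ref{sec_more} completes the proof of Theorem~\ref{thm_more}, and Section~\ref{sec_discussion} mentions what remains open.

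\section{Basic results}\label{sec_basic}

In this section we define a set $\mm\subseteq\ff$ that obeys the recursion of Theorem~\ref{thm_structure}. We then show that $\mm$ is closed under certain changes of binary digits.

Powers of $2$ may have negative exponents. The \emph{terms} of a dyadic rational $\eta\ge0$ are the finitely many distinct powers of $2$ whose sum is $\eta$. A \emph{cell} of \emph{level} $k\in\N$ is an interval $I=(p-2^{-k},p]$, where $p$ is a positive multiple of $2^{-k}$. Its left and right halves are cells, denoted $I^L$ and $I^R$. Any two cells are nested or disjoint.

\subsection{The meek numbers}

We will declare some cells to be \emph{split} and some others to be \emph{gaps}. We let $\mm$ be the set of endpoints of all split cells and gaps, and call its elements \emph{meek}. The right endpoint of a split cell is called a \emph{limit}, and the right endpoint of a gap is called a \emph{successor}. A \emph{label} is a pair $(a,k)$ with $a\in\mm$, $k\in\N$ and $k\ge e(a)$. Each split cell receives a label.

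The intervals $(n,n+1]$ are processed in the order $n=0,1,2,\ldots$, as follows. The cell $(n,n+1]$ is split, with label $(n,0)$. Suppose $I$ is split, with label $\sigma=(a,k)$. Then $I^R$ is split, with label $\sigma^R=(a,k+1)$. If $a=0$ then $I^L$ is a gap. Otherwise $I^L$ is split, with label
\begin{equation}\label{eq_rule}
\sigma^L=\begin{cases}(a-2^{-e(a)},\,k)&\text{if $a$ is a successor},\\ (a-2^{-k-1},\,k+1)&\text{if $a$ is a limit}.\end{cases}
\end{equation}

The next lemma applies to $(0,n]$ as soon as that interval has been processed. It shows that~\eqref{eq_rule} is well defined in $(n,n+1]$, and produces there only labels $(a,k)$ with $a\le n$.

\begin{lem}\label{lem_basic}\
\begin{enumerate}
\item Every positive $a\in\mm$ is a limit or a successor, but not both, and $a-2^{-e(a)}\in\mm$. If $a\notin\N$ then $a+2^{-e(a)}$ is a limit.
\item If $a$ is a limit then every cell with right endpoint $a$ is split. Hence $a-2^{-k}\in\mm$ for all $k\ge e(a)$.
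\item If $(c,c+m]$ is a gap then $(c,c+2m]$ is a split cell. The meek numbers in its interior are the successors $c+2m-2\mu$, where $\mu\le m/2$ is a power of $2$.
\item Let $I$ have label $(a,k)$. If $a>0$ then the midpoint of $I$ is a limit. If $a=0$ then $I$ has no limit in its interior.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in\mm$ be positive and let $m=2^{-e(a)}$. If $a\notin\N$ then $a$ first appears as the midpoint of a split cell, which must be $(a-m,a+m]$. So in all cases $(a-m,a]$ is split or is a gap. The other cells with right endpoint $a$ are its iterated right halves. In the first case they are all split, and in the second they are neither split nor gaps. This proves (a) and (b). The interior of a cell with label $(0,k)$ is tiled by its left half and the left halves of its iterated right halves, all of which are gaps. Every gap is the left half of such a cell. This gives (c) and (d).
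\end{proof}

A cell is split if and only if its interior meets $\mm$, and every other cell is contained in a gap. Note also that $\mm\cap[0,1]=\ff\cap[0,1]$.

Given a label $(a,k)$, let $B(a,k)=(a+1-2^{-k},a+1]$. For a cell $I$ with label $(a,k)$, let $\pi_I$ be the increasing affine map that takes $I$ onto $B(a,k)$.

\begin{lem}\label{lem_model}
For every label $(a,k)$, the cell $B(a,k)$ is split and has label $(a,k)$. In particular, $a+1$ is a limit for every $a\in\mm$. For every split cell $I$, the map $\pi_I$ takes the split cells and gaps in $I$ onto those in $\pi_I(I)$, it preserves labels, and it satisfies $\pi_I(r)\le r$ for all $r\in I$.
\end{lem}

\begin{proof}
We prove the first claim by induction on $k$. For $k=0$ it holds by definition. If $k>e(a)$ then $B(a,k)=B(a,k-1)^R$. If $k=e(a)\ge1$ then $B(a,k)=B(a+2^{-k},k-1)^L$, and $a+2^{-k}$ is a limit. In both cases the label is $(a,k)$.

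The label of a cell determines everything that happens inside it, so only the inequality remains. We use induction on the level. At level $0$ the map is the identity. Let $I$ have label $(a,k)$. Then $\pi_{I^R}=\pi_I$, and if $a$ is a limit then $\pi_{I^L}=\pi_I$ too. If $a$ is a successor, then $\pi_{I^L}(I^L)=B(a-2^{-e(a)},k)$ lies entirely to the left of $B(a,k)$, so $\pi_{I^L}<\pi_I$ on $I^L$.
\end{proof}

The following lemma says that $\mm$ obeys Xu's recursion.

\begin{lem}[Copying lemma]\label{lem_copy}
Let $(c,c+m]$ be a gap, let $\mu\le m/2$ be a power of $2$, and let $0\le\theta\le\mu$. Put
\begin{equation}\label{eq_canon}
r=c+1+m-\mu-\theta,\qquad r_1=c+2m-2\mu,\qquad r_2=c+1-2\theta.
\end{equation}
Then $r=r_1\fuse r_2$, $0\le r_2-r_1<1$, and $r_1\in\mm$. Moreover, $r\in\mm$ if and only if $r_2\in\mm$.
\end{lem}

\begin{proof}
The first claims follow from $m\le1/2$ and Lemma~\ref{lem_basic}(c). Write $2\mu=2^{-k}$. The cells $B(c+m,k)^L$ and $B(c,k)$ both have label $(c,k)$. If $\theta<\mu$ then $r$ and $r_2$ are corresponding points of these cells. If $\theta=\mu$ they are the left endpoints, and both are meek.
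\end{proof}

Let $r>1$ be a dyadic rational with $r-1\notin\mm$. A cell with right endpoint $r-1$ is not split, so $r-1$ lies in the interior of a gap $(c,c+m]$. Let $\mu$ be the largest term of $c+1+m-r$, and let $\theta<\mu$ be the sum of its other terms. We call the resulting expression $r=r_1\fuse r_2$ of~\eqref{eq_canon} the \emph{canonical decomposition} of $r$. It satisfies
\begin{equation}\label{eq_range}
c-m<r_2-1\le c<r-1<c+m\le r_1<c+2m.
\end{equation}

\begin{lem}\label{lem_subset}
We have $\mm\subseteq\ff$. Every positive real number that is not meek lies in the interior of a gap.
\end{lem}

\begin{proof}
Let $r\in\mm$ with $r>1$. We show that $r\in\ff$ by induction on $e(r)+\lceil r\rceil$. If $r-1\in\mm$ then $r-1\in\ff$, so $r\in\ff$. Otherwise, the numbers $r_1,r_2$ of the canonical decomposition are meek, are smaller than $r$, and satisfy $e(r_1),e(r_2)<e(r)$. Hence they are fusible, and so is $r$.

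Now let $r>0$, $r\notin\mm$, and suppose that all the cells containing $r$ are split. Infinitely many of them are left halves, since $r$ is not an endpoint of any of them. By~\eqref{eq_rule}, their labels then yield an infinite descending sequence in $\mm\subseteq\ff$, which is impossible.
\end{proof}

Thus the gaps are exactly the intervals between consecutive meek numbers, and the words ``limit'' and ``successor'' have their usual meaning in $\mm$.

\subsection{Monotonicity}

The \emph{pattern} of a cell $I=(p-w,p]$ is
\[
P(I)=\{\theta\in[0,1):p-\theta w\in\mm\}.
\]
A gap has pattern $\{0\}$. The pattern of a split cell depends only on its label $\sigma$, and we denote it by $P(\sigma)$. For two labels, write $(a,k)\sqsubseteq(b,l)$ if
\[
a\le b\text{ and }k\le l,\qquad\text{or}\qquad a<b,\ b\text{ is a limit, and }k=l+1.
\]
Note that $\sigma^L\sqsubseteq\sigma$ whenever $\sigma^L$ is defined, and $\sigma\sqsubseteq\sigma^R$.

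\begin{lem}\label{lem_mono}
If $\sigma\sqsubseteq\rho$ then $P(\sigma)\subseteq P(\rho)$.
\end{lem}

\begin{proof}
Let $\sigma=(a,k)$, $\rho=(b,l)$, and $\theta\in P(\sigma)$. We show that $\theta\in P(\rho)$ by induction on $e(\theta)$, for all pairs of labels at once. The numbers $0$ and $1/2$ belong to the pattern of every split cell. If $0<\theta<1/2$, then $2\theta\in P(\sigma^R)$ and $\sigma^R\sqsubseteq\rho^R$, so we are done by induction.

Suppose $\theta>1/2$. Then $a>0$ and $2\theta-1\in P(\sigma^L)$, and we need $2\theta-1\in P(\rho^L)$. If $a=b$ then $\sigma^L\sqsubseteq\rho^L$. If $a<b$ then $\sigma\sqsubseteq\rho^L$. This is clear if $b$ is a successor. If $b$ is a limit, it holds because $k\le l+1$, so that $a$ and $b$ are distinct multiples of $2^{-l-1}$. We then apply the induction hypothesis twice, along $\sigma^L\sqsubseteq\sigma\sqsubseteq\rho^L$.
\end{proof}

Call a split cell \emph{uniform} if, in its label $(a,k)$, the number $a$ is $0$ or a successor.

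\begin{cor}\label{cor_patterns}
Every cell $I$ satisfies $P(I^L)\subseteq P(I)\subseteq P(I^R)$ and $P(I^{LR})\subseteq P(I^{RL})$, where $I^{LR}=(I^L)^R$ and $I^{RL}=(I^R)^L$. If $I$ is uniform then $P(I^{LR})=P(I^{RL})$.
\end{cor}

\begin{proof}
If $I$ is not split then $P(I^L)=P(I^{LR})=\emptyset$ and $P(I)=P(I^R)$. Suppose $I$ has label $(a,k)$. The first two inclusions follow from Lemma~\ref{lem_mono}, together with $P(I^L)=\{0\}$ when $a=0$. If $a=0$ then $I^{LR}$ and $I^{RL}$ both have pattern $\{0\}$. If $a$ is a successor they have the same label. If $a$ is a limit, their labels are $(a-2^{-k-1},k+2)\sqsubseteq(a-2^{-k-2},k+2)$.
\end{proof}

The right half of a uniform cell is uniform, so repeated use of the last claim gives the following.

\begin{obs}\label{obs_uniform}
Let $(p-w,p]$ be uniform, let $\mu\le\nu\le w/2$ be powers of $2$, and let $0\le\theta<\mu$. Then $p-\mu-\theta\in\mm$ if and only if $p-\nu-\theta\in\mm$.
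\end{obs}

Let $\uu=\{r-1:r\in\mm\}$. By Lemma~\ref{lem_model} we have $\mm\subseteq\uu$.

\begin{lem}[Digit lemma]\label{lem_digit}
Let $(q-w,q]$ be a cell, and suppose $q-\eta\in\mm$, where $0<\eta<w$. Let $\lambda$ be the largest term of $\eta$. Then $q-\eta'\in\mm$ in each of the following cases:
\begin{enumerate}
\item $\eta'$ is obtained from $\eta$ by deleting some terms;
\item $\eta'=\eta/2$;
\item $\eta'=2(\eta-\lambda)$;
\item $\eta'=\eta-\lambda+\mu$, where $\mu<\lambda$ is a power of $2$.
\end{enumerate}
The same holds with $\uu$ in place of $\mm$.
\end{lem}

\begin{proof}
Part (b) is the inclusion $P(I)\subseteq P(I^R)$ for $I=(q-w,q]$. Next, let $\nu$ be a term of $\eta$, and let $I$ be the cell of length $2\nu$ containing $q-\eta$. Then $q-\eta\in I^L$. The inclusion $P(I^L)\subseteq P(I^R)$ allows us to delete $\nu$, which gives (a). For $\nu=\lambda$, the inclusion $P(I^L)\subseteq P(I)$ gives (c).

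If $\nu/2$ is not a term of $\eta$, then $P(I^{LR})\subseteq P(I^{RL})$ allows us to replace $\nu$ by $\nu/2$. Doing this repeatedly, starting from the smallest term, we can replace terms $\nu_1>\cdots>\nu_j$ by any terms $\nu'_1>\cdots>\nu'_j$ with $\nu'_i\le\nu_i$ for all $i$. Now, adding $\mu$ to $\eta-\lambda$ erases some terms (possibly none) and creates a single new term, which is at most $\lambda$. So we obtain (d) by deleting the erased terms from $\eta$ and then making a replacement of this kind.

For $\uu$, apply the result to the cell $(q+1-w,q+1]$.
\end{proof}

\section{Every fusible number is meek}\label{sec_meek}

In this section we prove that $\ff=\mm$. This implies Theorem~\ref{thm_structure}: apply Lemma~\ref{lem_copy} with $c=x$, $\mu=2^{-n}m$ and $0<\theta\le\mu$, and note that $r_1=s^{(n)}(x)$ by Lemma~\ref{lem_basic}(c).

The plan is to write a smallest counterexample as $x\fuse y$ with $x$ as small as possible, and then to transfer part of $x$ to $y$.

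\subsection{A minimal counterexample}

Suppose that $\ff\ne\mm$, and let $z=\min(\ff\setminus\mm)$, so $z>1$. Write $z=x\fuse y$, where $x,y\in\ff$, $|y-x|<1$, and $x$ is minimal. Then $x\le y<z$, so $x$ and $y$ are meek. By Lemma~\ref{lem_subset}, $z$ lies in the interior of a gap, so it is not the limit of an increasing sequence of fusible numbers. Since $\fuse$ is continuous and strictly increasing, neither $x$ nor $y$ is a limit. Put
\[
u=y-1,\qquad t=z-1=(u+x)/2.
\]
Then $u<x\le u+1$, $u\in\uu$, and $t\notin\uu$. Since $y$ is not a limit, $u\notin\mm$.

If $u<0$, then $x=1-2\mu$ and $y=1-2\theta$ for powers of two $\theta\le\mu$, and $\mu\le1/4$ because $z>1$. Lemma~\ref{lem_copy} for the gap $(0,1/2]$ then gives $z\in\mm$. Hence $u>0$.

\begin{obs}\label{obs_min}\
\begin{enumerate}
\item If $v\in\uu$ and $b\in\mm$ satisfy $v<b<v+2$ and $(v+b)/2<t$, then $(v+b)/2\in\uu$.
\item There are no $x'\in\mm$ and $u'\in\uu$ with $x'+u'=x+u$ and $u'\le x'<x$.
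\item There are no $x',b'\in\mm$ and $v\in\uu$ with
\[
2x'+b'+v=2x+2u,\qquad t<x'<x,\qquad v<b'<v+2.
\]
\item Let $r<z$ be meek, with canonical decomposition $r_1\fuse r_2$. If $b\in\mm$ and $r-3/2<b<r_2$, then $r-(r_2-b)/2\in\mm$.
\end{enumerate}
\end{obs}

\begin{proof}
In (a), the number $b\fuse(v+1)$ is fusible and smaller than $z$. In (b), if $u'=x'$ then $t=u'\in\uu$, and otherwise $z=x'\fuse(u'+1)$ contradicts the minimality of $x$. In (c), the number $u'=(b'+v)/2=2t-x'$ would belong to $\uu$ by (a), contradicting (b). In (d), we have $r_1\le r-1/2<b+1$ and $b<r_2<r_1+1$. So $r_1\fuse b=r-(r_2-b)/2$ is fusible, and it is smaller than $z$.
\end{proof}

The interval $(u,x)$ meets $\mm$. Otherwise $x$ would be the right endpoint of the gap containing $u$, and Lemma~\ref{lem_digit}(b) would give $t\in\uu$.

We now choose a meek number $q\in(u,x)$. If $(u,x)$ contains an integer, let $q$ be that integer, and put $J=(q-1,q+1]$. Otherwise $u$ and $x$ lie in a common cell. Let $J$ be the smallest such cell, which is split, and let $q$ be its midpoint. In both cases $q$ divides $J$ into two cells of equal length, $J^L\ni u$ and $J^R\ni x$.

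Let $\eta=q-u$, and let $\lambda$ be the largest term of $\eta$. Since $\eta$ is less than the length of $J^L$, the interval $(q-2\lambda,q]$ is a cell. It contains $u$. Finally, let $x^*$ be the least multiple of $\lambda$ with $x^*\ge x$, and let
\[
\zeta=x^*-x\in[0,\lambda).
\]

\subsection{Three impossible configurations}

\begin{clm}\label{clm_one}
We have $\zeta>0$.
\end{clm}

\begin{proof}
Suppose that $x$ is a multiple of $\lambda$. If it is an odd multiple, then $x-\lambda\in\mm$ by Lemma~\ref{lem_basic}(a), and $u+\lambda\in\uu$ by Lemma~\ref{lem_digit}(a). Since $u+\lambda\le q\le x-\lambda$, this contradicts Observation~\ref{obs_min}(b). So $x$ is a multiple of $2\lambda$.

Let $(q,q+m]$ be the gap that starts at $q$. Suppose $x<q+2m$. By Lemma~\ref{lem_basic}(c) we have $x=q+2m-2\mu$ with $\mu\le m/2$, and $2\mu=2^{-e(x)}\ge2\lambda>\eta$. Lemma~\ref{lem_copy} with $c=q$ and $\theta=\eta/2$ then gives $z\in\mm$. Therefore the limit $q+2m$ lies in $(q,x)$.

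Let $I=(q,p]$ be the smallest cell with left endpoint $q$ that contains $x$, and let $w=p-q$. By Lemma~\ref{lem_basic}(d), $I$ has a label $(a,k)$ with $a>0$. The number $x$ lies in $I^R$, and it differs from the limit $p$. Hence
\[
x=p-\mu-\theta,\qquad 0\le\theta<\mu,\qquad 2\lambda\le\mu\le w/4,
\]
where $\mu$ now denotes the largest term of $p-x$. Put $v=q-2(\eta-\lambda)$. Then $q-1<v\le q$, and $v\in\uu$ by Lemma~\ref{lem_digit}(c). To contradict Observation~\ref{obs_min}(c), it is enough to find $x',b'\in\mm\cap I$ such that
\begin{equation}\label{eq_goal}
2x'+b'=2x+(q-2\lambda),\qquad (q+x)/2\le x'<x.
\end{equation}

Suppose first that $a$ is a successor. Take
\[
x'=p-w/2-\theta,\qquad b'=p-2\mu-2\lambda.
\]
These numbers lie in $I$ and satisfy~\eqref{eq_goal}. We have $x'\in\mm$ by Observation~\ref{obs_uniform}. The number $p-2\mu$ is the midpoint of $(p-4\mu,p]$, whose label has first coordinate $a>0$. So it is a limit, and $b'\in\mm$ by Lemma~\ref{lem_basic}(b).

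Now suppose that $a$ is a limit. Let $r=\pi_I(x)$, $\tilde q=\pi_I(q)=a+1-2^{-k}$, and $b=\pi_I(q-2\lambda)$. Put $\delta=\tilde q-b$. This is a power of $2$, at most $2^{-k-2}$, and $r,\tilde q$ are multiples of it. Since $\tilde q-1\in\mm$, the number $\tilde q$ is a limit, and so $b\in\mm$.

By Lemma~\ref{lem_model}, $r$ is a successor and $r\le x$. Hence $r-1\notin\mm$. Let $r_1\fuse r_2$ be the canonical decomposition of $r$, and let $(c,c+m']$ be the gap containing $r-1$. This gap lies inside the split cell $(a-2^{-k-1},a]$, so~\eqref{eq_range} gives $r_2>c+1-m'\ge\tilde q$. The gap has the multiple $r-1$ of $\delta$ in its interior, so $c$ is a multiple of $\delta$ as well, and $r_2\le c+1\le r-\delta$. By Observation~\ref{obs_min}(d), the number $r'=r-(r_2-b)/2$ is meek. It satisfies
\[
2r'+r_2=2r+b,\qquad(\tilde q+r)/2\le r'<r.
\]
Both $r'$ and $r_2$ lie in $\pi_I(I)$. So $x'=\pi_I^{-1}(r')$ and $b'=\pi_I^{-1}(r_2)$ are meek and satisfy~\eqref{eq_goal}.
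\end{proof}

\begin{clm}\label{clm_two}
We have $q-\zeta\notin\mm$.
\end{clm}

\begin{proof}
Suppose $q-\zeta\in\mm$, and put $\rho=(\eta+\zeta)/2$. Since $u<q-\zeta<x$, Observation~\ref{obs_min}(a) gives $q-\rho\in\uu$. We have $\lambda/2<\rho<3\lambda/2$, so the largest term $\nu$ of $\rho$ is $\lambda/2$ or $\lambda$. Also,
\[
t=(q+x^*)/2-\rho.
\]
If $x^*=q+\lambda$ then $t=q-(\rho-\lambda/2)$, which belongs to $\uu$ by Lemma~\ref{lem_digit}(a) or (d). Hence $x^*\ge q+2\lambda$. Take
\[
x'=x^*-2\nu,\qquad u'=q-2(\rho-\nu).
\]
Then $x'+u'=2t$ and $u'\le q\le x'<x$, and $u'\in\uu$ by Lemma~\ref{lem_digit}(c). We will contradict Observation~\ref{obs_min}(b) by showing that both possible values of $x'$ are meek.

By Claim~\ref{clm_one}, the cell $(x^*-\lambda,x^*]$ has $x$ in its interior. So it is split, and $x^*-\lambda\in\mm$. If $x^*-\lambda$ is an odd multiple of $\lambda$ or a limit, then $x^*-2\lambda\in\mm$ by Lemma~\ref{lem_basic}(a) or (b). Otherwise $x^*-\lambda$ is the right endpoint of a gap of length at least $2\lambda$. By Lemma~\ref{lem_basic}(c), the next meek number is then at least $x^*$, which is false.
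\end{proof}

\begin{clm}\label{clm_three}
Suppose that $(q,q+w]$ is a uniform cell with $w\ge\lambda$, and that $x=q+w-\mu-\theta$, where $\mu\le w/2$ is a power of $2$ and $0\le\theta<\mu$. Then $q-\theta\notin\mm$.
\end{clm}

\begin{proof}
Suppose $q-\theta\in\mm$. If $\mu\ge\lambda$, then $\zeta$ is the sum of the terms of $\theta$ that are smaller than $\lambda$. Lemma~\ref{lem_digit}(a) in the cell $(q-w,q]$ gives $q-\zeta\in\mm$, contrary to Claim~\ref{clm_two}.

If $\mu<\lambda$, take
\[
x'=q+w-\lambda-\theta,\qquad u'=u+\lambda-\mu.
\]
We have $x'\in\mm$, by assumption if $\lambda=w$ and by Observation~\ref{obs_uniform} otherwise. We have $u'\in\uu$ by Lemma~\ref{lem_digit}(d). Since $x'+u'=x+u$ and $u'\le q-\mu<x'<x$, this contradicts Observation~\ref{obs_min}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm_structure}}

We finish by contradicting Claim~\ref{clm_three}.

Suppose first that $q\notin\N$ and $J$ is uniform. Then $J^R=(q,q+w]$ is uniform and $w\ge\lambda$. As $x$ is not a limit, $x=q+w-\mu-\theta$ for a power of two $\mu\le w/2$ and some $0\le\theta<\mu$. Observation~\ref{obs_uniform}, applied to $J$ with $\nu=w$, gives $q-\theta\in\mm$. This contradicts Claim~\ref{clm_three}.

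In the remaining cases, either $q\in\N$, or $J$ has a label $(a,k)$ in which $a$ is a limit. Let $\pi$ be the identity in the first case and $\pi_J$ in the second, and put $\tilde q=\pi(q)$. In both cases $q$ is a limit, and $\pi(J^R)-1$ is a split cell with left endpoint $\tilde q-1$: it equals $(q-1,q]$ or $(a-2^{-k-1},a]$, respectively.

Let $y=b\fuse(v+1)$ be the canonical decomposition of $y$. Thus $b\in\mm$, $v\in\uu$, and $b+v=2u$. Let $K$ be the cell whose left half is the gap containing $u$. By~\eqref{eq_range} we have $u-1<v<u<b$, and $b$ lies in the interior of $K$. By Lemma~\ref{lem_basic}(c), there is no limit in the interior of $K$. Since $q$ is a limit, it follows that $K\subseteq J^L$ and $b<q$.

The number $r=\pi(x)$ is a successor and $r\le x$. So it has a canonical decomposition
\[
r=c+1+m-\mu-\theta=r_1\fuse r_2,\qquad r_2=c+1-2\theta,
\]
where the gap $(c,c+m]$ lies inside $\pi(J^R)-1$.

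Suppose that $r_2>\pi(b)$. Since $r-\pi(b)<1$, Observation~\ref{obs_min}(d) shows that $r'=r-(r_2-\pi(b))/2$ is meek. Both $r'$ and $r_2$ lie between $\pi(b)$ and $r$. Hence $x'=\pi^{-1}(r')$ and $b'=\pi^{-1}(r_2)$ are meek, and
\[
2x'+b'=2x+b,\qquad b<b'<x.
\]
It follows that $t<(b+x)/2<x'<x$ and $v<b'<u+1<v+2$. This contradicts Observation~\ref{obs_min}(c).

Therefore
\[
c+1-m<r_2\le\pi(b)<\tilde q\le c+1.
\]
Both $\tilde q$ and $c+1$ are multiples of $m$, so $\tilde q=c+1$. By Lemma~\ref{lem_model} the cell $(\tilde q,\tilde q+m]$ is uniform, since $c+m$ is a successor. So its preimage $(q,q+w]\subseteq J^R$ is uniform too, and contains $x$. From $r_2=\tilde q-2\theta\in\mm$ and Lemma~\ref{lem_digit}(b) we get $\tilde q-\theta\in\mm$. This number lies in $\pi(J^L)$, so its preimage is meek.

To contradict Claim~\ref{clm_three}, it remains to check that $w\ge\lambda$. If $c=0$ then $\tilde q=1$, which happens only when $q=1$ and $\pi$ is the identity. Then $w=m=1/2\ge\lambda$. If $c>0$, then by Lemmas~\ref{lem_model} and~\ref{lem_basic}(d) the midpoint of the cell $C=(c+1-m,c+1]$ is a limit. Hence $C\not\subseteq\pi(K)$. Both cells contain $\pi(b)$, so $\pi(K)\subseteq C$. In particular $\pi(u)\in C$, which means that $\eta<w$. Thus $w\ge\lambda$ here as well.

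This contradiction shows that $\ff=\mm$.\qed

\medskip
From now on we do not distinguish between $\ff$ and $\mm$.

\section{Background on ordinals}\label{sec_ordinals}

We use the conventions of~\cite{ENX}, which largely follow~\cite{BW}. All ordinals in this section are below $\eps_0$. Let $\gamma+\omega^\delta$ be a limit ordinal, where $\omega^\delta$ is the last term of its Cantor normal form. Its \emph{canonical sequence} is given, for $j\ge1$, by
\[
[\gamma+\omega^\delta]_j=\begin{cases}\gamma+\omega^{\delta'}j&\text{if }\delta=\delta'+1,\\ \gamma+\omega^{[\delta]_j}&\text{if $\delta$ is a limit}.\end{cases}
\]
The fast-growing and Hardy hierarchies are defined on positive integers by
\begin{align*}
F_0(x)&=x+1,&F_{\alpha+1}(x)&=F_\alpha^{(x)}(x),&F_\alpha(x)&=F_{[\alpha]_x}(x)\quad\text{for limit }\alpha,\\
H_0(x)&=x,&H_{\alpha+1}(x)&=H_\alpha(x+1),&H_\alpha(x)&=H_{[\alpha]_x}(x)\quad\text{for limit }\alpha.
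\end{align*}
For example, $F_1(x)=2x$ and $F_2(x)=x2^x$. We need the following standard facts, for which see \cite[Section~3]{ENX}. The last one is a consequence of the Bachmann property of canonical sequences.

\begin{lem}\label{lem_standard}\
\begin{enumerate}
\item The functions $F_\alpha$ and $H_\alpha$ are strictly increasing.
\item $F_\alpha=H_{\omega^\alpha}$, and $H_{\omega^\alpha+\beta}=H_{\omega^\alpha}\circ H_\beta$ for $\beta<\omega^{\alpha+1}$.
\item If $\alpha$ is a limit and $[\alpha]_j\le\beta<\alpha$, then $F_\beta(x)\ge F_{[\alpha]_j}(x)$ for all $x\ge2$.
\end{enumerate}
\end{lem}

The \emph{norm} of an ordinal is defined by $N(0)=0$ and
\[
N(\omega^{\alpha_1}n_1+\cdots+\omega^{\alpha_j}n_j)=\max_i\max\{n_i,N(\alpha_i)\},
\]
where $\alpha_1>\cdots>\alpha_j$ and all $n_i\ge1$. The next lemma is also known (compare~\cite{BCW,Sch}). We include a proof because the constants depend on the conventions.

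\begin{lem}\label{lem_norm}
If $\beta<\alpha$ and $N(\beta)<x$, then $H_\beta(x+1)\le H_\alpha(x)$.
\end{lem}

\begin{proof}
We first show by induction that $\beta<[\alpha]_x$ when $\alpha=\gamma+\omega^\delta$ is a limit. This is clear if $\beta\le\gamma$. Otherwise $\beta=\gamma+\beta'$, where $\beta'$ has leading term $\omega^{\delta'}n$ with $\delta'<\delta$, $n<x$ and $N(\delta')<x$. If $\delta$ is a successor then $\beta'<\omega^{\delta'}x\le[\omega^\delta]_x$. If $\delta$ is a limit then $\delta'<[\delta]_x$ by induction, so again $\beta'<[\omega^\delta]_x$.

The lemma now follows by induction on $\alpha$. For $\alpha=\beta+1$ it is an equality. For any other successor $\alpha=\alpha'+1$ we use $H_\alpha(x)\ge H_{\alpha'}(x)$. For a limit $\alpha$ we pass to $[\alpha]_x$.
\end{proof}

In particular, $F_\alpha(x)\ge F_2(x)>2^x$ for all $\alpha\ge\omega$ and $x\ge3$.

\section{Order types}\label{sec_types}

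For $a\in\ff$, let $o(a)=1+\ord(\ff\cap[0,a))$. Thus $o(1-2^{-i})=i+1$ and $o(1)=\omega$. Define the \emph{rank} of a cell with label $(a,k)$ to be $o(a)$, and the rank of a gap to be $0$.

For a split cell $I=(p-w,p]$ and $j\in\N$, let $I_j=(p-2^{-j}w,\,p-2^{-j-1}w]$. These cells tile the interior of $I$. Let $I$ have label $(a,k)$ and rank $\alpha$, and let $\alpha_j$ be the rank of $I_j$. By~\eqref{eq_rule},
\begin{equation}\label{eq_ranks}
\alpha_j+1=\alpha\ \text{ if $a$ is not a limit},\qquad \alpha_j=o(a-2^{-k-j-1})\ \text{ if $a$ is a limit}.
\end{equation}

\begin{lem}\label{lem_type}
If $(q,p]$ is a split cell or gap of rank $\alpha$, then $o(p)=o(q)+\omega^\alpha$.
\end{lem}

\begin{proof}
This is clear for gaps. For a split cell, induction on $\alpha$ gives $o(p)=o(q)+\omega^{\alpha_0}+\omega^{\alpha_1}+\cdots$, and the infinite sum equals $\omega^\alpha$ by~\eqref{eq_ranks}.
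\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_more}(1)]
We show by induction on $a\in\ff$ that $o(a+1)=\omega^{o(a)}$. This holds for $a=0$. For $a>0$, let $a'=a-2^{-e(a)}\in\ff$. The cell $(a'+1,a+1]=B(a,e(a))$ has rank $o(a)$, so $o(a+1)=\omega^{o(a')}+\omega^{o(a)}=\omega^{o(a)}$.
\end{proof}

By induction on $n$ it follows that
\begin{equation}\label{eq_tau}
o(n)=\tau_n,\qquad o(n-2^{-k})=[\tau_n]_{k+1}\qquad\text{for }n\ge1,\ k\in\N.
\end{equation}
The next two lemmas will be used for the lower and the upper bound, respectively.

\begin{lem}\label{lem_canon}
If $p\in\ff$ is a limit, $l\ge e(p)$ and $j\ge1$, then $o(p-2^{-l-j})\ge[o(p)]_j$.
\end{lem}

\begin{proof}
By induction on $p$. Let $(p-2^{-l},p]$ have label $(a,k)$ and rank $\alpha$, and let $\gamma=o(p-2^{-l})$. By Lemma~\ref{lem_type},
\[
o(p-2^{-l-j})=\gamma+\omega^{\alpha_0}+\cdots+\omega^{\alpha_{j-1}},\qquad o(p)=\gamma+\omega^\alpha.
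\]
Putting the last sum in normal form can only delete terms of $\gamma$, so $[o(p)]_j\le\gamma+[\omega^\alpha]_j$. If $a$ is not a limit, then $\omega^{\alpha_0}+\cdots+\omega^{\alpha_{j-1}}=[\omega^\alpha]_j$. If $a$ is a limit, then $\alpha_{j-1}\ge[\alpha]_j$ by induction, since $a<p$. The claim follows in both cases.
\end{proof}

\begin{lem}\label{lem_normbound}
For every $a\in\ff$ we have $N(o(a))\le e(a)+1$.
\end{lem}

\begin{proof}
By induction on $a$. For integers we have $N(\tau_n)=1$. Let $n<a<n+1$. The terms of $a-n$, taken in decreasing order, divide $(n,a]$ into at most $e(a)$ cells of level at most $e(a)$. Each of them is the left half of a cell that has $a$ in its interior, so it is split or is a gap. If it has label $(b,k)$, then $b\le n$ and $e(b)\le k\le e(a)$, because $k$ never exceeds the level. By Lemma~\ref{lem_type}, $o(a)$ is therefore a sum of at most $e(a)+1$ powers of $\omega$, the first being $\tau_n$. By induction, all the exponents have norm at most $e(a)+1$.
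\end{proof}

\section{Lower bound}\label{sec_lower}

\subsection{Recurrence relations}

The \emph{walk} from a label $\sigma$ is the sequence $\sigma,\sigma^L,\sigma^{LL},\ldots$, which stops when the first coordinate reaches $0$. Its second coordinate never decreases. Let $D(\sigma)$ be the number of labels in the walk. Thus $D(0,k)=1$, and $D(\sigma)=1+D(\sigma^L)$ otherwise. Put $d_n=D(n,0)$.

Starting from a cell with label $\sigma$, we reach a gap after taking the left half $D(\sigma)$ times. So $1-2^{-j}\in P(\sigma)$ if and only if $j\le D(\sigma)$. Lemmas~\ref{lem_mono} and~\ref{lem_digit}(a) now give the following.

\begin{obs}\label{obs_D}
If $\sigma\sqsubseteq\rho$ then $D(\sigma)\le D(\rho)$. The pattern $P(\sigma)$ contains every multiple of $2^{-D(\sigma)}$ in $[0,1)$.
\end{obs}

Hence every multiple of $2^{-d_n}$ in $[n,\infty)$ is fusible, and $g(n)=s(n)-n=2^{-d_n}$. Moreover, $D(1-2^{-i},k)=i+1$, and therefore
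\begin{equation}\label{eq_D1}
D(a,k)\ge D(1,k)=k+3\qquad\text{for }a\ge1.
\end{equation}

\begin{lem}\label{lem_cross}
Let $I=(q,p]$ be a split cell or gap of level $l$, and let $x\in\N$. Then the walk from $(p,l+x)$ contains a label $(q,l+E_I(x))$, where $E_I(x)\ge x$. For a gap, $E_I(x)=x$. For a split cell,
\begin{equation}\label{eq_E}
E_I(x)=(f_0\circ f_1\circ\cdots\circ f_x)(0),\qquad\text{where }f_j=1+E_{I_j}.
\end{equation}
If $I$ has label $\sigma$ then $E_I(0)=D(\sigma)$, and for $x=0$ the walk takes $D(\sigma)+1$ steps to reach $q$.
\end{lem}

\begin{proof}
We use induction on the rank and, for fixed rank, on $x$. A gap is crossed in one step, which leaves the second coordinate unchanged. Let $I$ be split. If $x=0$, the first step leads to $(p-2^{-l-1},l+1)$, and the walk then crosses $I^L$. So $E_I(0)=1+E_{I^L}(0)$, and the last claim follows as well. If $x\ge1$, the walk crosses $I^R$ and then $I^L$, so $E_I(x)=1+E_{I^L}(E_{I^R}(x-1))$. These two recurrences give~\eqref{eq_E}.
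\end{proof}

Taking $I=(n,n+1]$ and $x=0$, we obtain
\begin{equation}\label{eq_dn}
d_{n+1}=d_n+1+D(n,d_n).
\end{equation}
In particular $d_0=1$, $d_1=3$, $d_2=10$, and $d_n>n$ for all $n$.

\subsection{Growth rate}

\begin{lem}\label{lem_lower}
If $I$ has rank $\alpha\ge\omega$, then $E_I(x)\ge F_\alpha(x)$ for all $x\ge1$. If $\alpha>\omega$, then also $E_I(x)\ge F_\beta(x+4)$, where $\beta$ is the rank of $I_{x-1}$.
\end{lem}

\begin{proof}
We start with finite ranks. By~\eqref{eq_E}, for a cell of finite rank $r$ the function $1+E_I$ depends only on $r$. Call it $\varphi_r$. Then
\[
\varphi_0(x)=x+1,\qquad\varphi_{r+1}(x)=1+\varphi_r^{(x+1)}(0).
\]
Thus $\varphi_r(x)$ increases with both $r$ and $x$, and we have $\varphi_r(0)=r+1$ and $\varphi_2(x)=2x+3$. We claim that $\varphi_{r+1}(2x)\ge2F_r(x)$ for all $r,x\ge1$. This holds for $r=1$, and the induction step is
\[
\varphi_{r+2}(2x)>\varphi_{r+1}^{(x)}\bigl(\varphi_{r+1}^{(x+1)}(0)\bigr)\ge\varphi_{r+1}^{(x)}(2x)\ge2F_r^{(x)}(x)=2F_{r+1}(x).
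\]

We now use induction on $\alpha$. If $\alpha=\omega$, then $I_j$ has finite rank at least $j+2$ by~\eqref{eq_ranks}. So $E_I(x)\ge f_{x-1}(f_x(0))\ge\varphi_{x+1}(x+3)$. For $x=1$ this exceeds $F_\omega(1)=2$. For $x\ge2$ we have $\varphi_x^{(2)}(0)\ge2x$, and so
\[
\varphi_{x+1}(x+3)>\varphi_x^{(x)}(2x)\ge2F_{x-1}^{(x)}(x)=2F_\omega(x).
\]

Let $\alpha>\omega$. Then each $I_j$ has a label $(a_j,k_j)$ with $a_j\ge1$ and $k_j\ge j$. So the induction hypothesis applies to all the $I_j$. Furthermore, $f_x(0)=1+D(a_x,k_x)\ge x+4$ by~\eqref{eq_D1}. Hence $E_I(x)\ge f_{x-1}(f_x(0))\ge F_\beta(x+4)$.

If $\alpha$ is a successor, then all the $I_j$ have rank $\beta$, where $\beta+1=\alpha$, and~\eqref{eq_E} gives $E_I(x)\ge F_\beta^{(x)}(x+4)\ge F_\alpha(x)$. If $\alpha$ is a limit, then $[\alpha]_x\le\beta<\alpha$ by~\eqref{eq_ranks} and Lemma~\ref{lem_canon}. So $F_\beta(x+4)\ge F_{[\alpha]_x}(x)=F_\alpha(x)$ by Lemma~\ref{lem_standard}.
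\end{proof}

\begin{cor}\label{cor_lower}
For every $k\ge1$ we have $D(2,k)>F_\omega(k)$, and $D(n,k)>F_{\tau_{n-1}}(k+1)$ for all $n\ge3$.
\end{cor}

\begin{proof}
Let $n\ge2$, and let $I=(n-1,n]$, which has rank $\tau_{n-1}$. The walk from $(n,k)$ contains $(n-1,E_I(k))$, so $D(n,k)>E_I(k)$ by~\eqref{eq_D1}. For $n=2$ we apply the first claim of Lemma~\ref{lem_lower}. For $n\ge3$ we apply the second. By~\eqref{eq_ranks} and~\eqref{eq_tau}, the rank of $I_{k-1}$ is $\beta=[\tau_{n-1}]_{k+1}$, so $E_I(k)\ge F_\beta(k+1)=F_{\tau_{n-1}}(k+1)$.
\end{proof}

Together with~\eqref{eq_dn}, this gives $d_3>F_\omega(10)$, and $d_{n+1}>F_{\tau_{n-1}}(d_n+1)$ for $n\ge3$. In particular, for every $n\ge3$,
\[
\log_2g(n)^{-1}=d_n>F_{\tau_{n-2}}(d_{n-1})>F_{\tau_{n-2}}(n-2)=F_{\eps_0}(n-2).
\]
These are the lower bounds of Theorem~\ref{thm_growth}.

\section{Upper bound}\label{sec_upper}

A walk gives a descending sequence of ordinals, whose norms are controlled by Lemma~\ref{lem_normbound}. This bounds its length.

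\begin{lem}\label{lem_upper}
For every label $(a,k)$ and every $x\ge k+3$ we have $D(a,k)+x\le H_{o(a)}(x)$.
\end{lem}

\begin{proof}
By induction on $a$. For $a=0$ both sides equal $x+1$. Otherwise let $(a,k)^L=(a',k')$, so $a'<a$ and $k'\le k+1$. By Lemma~\ref{lem_normbound} we have $N(o(a'))\le k+2<x$. Lemma~\ref{lem_norm} and the induction hypothesis give
\[
H_{o(a)}(x)\ge H_{o(a')}(x+1)\ge D(a',k')+x+1=D(a,k)+x.\qedhere
\]
\end{proof}

\begin{cor}\label{cor_upper}
For every $n\ge2$ we have $d_{n+1}<F_{\tau_{n-1}}(d_n+2)$.
\end{cor}

\begin{proof}
Let $k=d_n$, $k'=k+D(n-1,k)$, and $\gamma=o(n-2^{-k})=[\tau_n]_{k+1}$. The cell $(n-2^{-k},n]$ has label $(n-1,k)$. So by Lemma~\ref{lem_cross}, the walk from $(n,k)$ reaches $(n-2^{-k},k')$ after $k'-k+1$ steps. By~\eqref{eq_dn} and two applications of Lemma~\ref{lem_upper},
\[
d_{n+1}=k'+2+D(n-2^{-k},k')<H_\gamma(k'+3)\le H_\gamma\bigl(H_{\tau_{n-1}}(k+3)\bigr).
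\]
The ordinal $\gamma$ is a power of $\omega$ larger than $\tau_{n-1}$, so the last expression equals $H_{\gamma+\tau_{n-1}}(k+3)$. The ordinal $\gamma+\tau_{n-1}$ is smaller than $\tau_n$ and has norm $k+1$. Hence Lemma~\ref{lem_norm} gives $d_{n+1}<H_{\tau_n}(k+2)=F_{\tau_{n-1}}(k+2)$.
\end{proof}

\begin{cor}
For every $n\ge3$ we have $2^{d_n}<F_{\eps_0}(n-1)$.
\end{cor}

\begin{proof}
By Corollary~\ref{cor_upper} and the remark after Lemma~\ref{lem_norm}, we have $2^{d_{n+1}}<F_{\tau_{n-1}}^{(2)}(d_n+2)$ for all $n\ge2$. Since $F_{\omega+1}(2)=F_8(8)>12$, this gives
\[
2^{d_3}<F_\omega^{(2)}(12)<F_{\omega+1}(12)<F_{\omega+1}^{(2)}(2)=F_{\omega+2}(2)=F_{\omega^\omega}(2)=F_{\eps_0}(2).
\]
Suppose the claim holds for some $n\ge3$. Then $d_n+2\le2^{d_n}<F_{\tau_{n-1}}(n-1)$, so
\[
2^{d_{n+1}}<F_{\tau_{n-1}}^{(3)}(n-1)<F_{\tau_{n-1}+1}(n)<F_{\tau_n}(n)=F_{\eps_0}(n).
\]
The last inequality follows from Lemma~\ref{lem_norm}, because $\omega^{\tau_{n-1}+1}$ has norm $1$.
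\end{proof}

This completes the proof of Theorem~\ref{thm_growth}.

\section{Recognition and representations}\label{sec_more}

\subsection{A polynomial-time algorithm}

Rule~\eqref{eq_rule} already gives a recursive membership test. It becomes efficient once we stop as soon as the current cell is known to be densely filled.

\begin{proof}[Proof of Theorem~\ref{thm_more}(2)]
We may assume that the input $r$ is a positive dyadic rational. We describe a procedure that reports whether $r$ is a limit, a successor, or not fusible. Let $K=e(r)$, and let $C_0\supset\cdots\supset C_K$ be the cells of levels $0,\ldots,K$ that contain $r$. Only $C_K$ has $r$ as its right endpoint. So $r$ is a limit if $C_K$ is split, a successor if $C_K$ is a gap, and not fusible if an earlier $C_i$ is a gap.

If some $C_i$ has a label $\sigma$ with $D(\sigma)>K$, then the midpoint of $C_K$ is fusible by Observation~\ref{obs_D}, so $r$ is a limit. This happens in the following two situations. The first is $r>K$, since $d_{\lceil r\rceil-1}\ge\lceil r\rceil$. The second is that $C_i$ has a label $(a,k)$ with $a>2$ and $2^k>K$, since $D(a,k)\ge D(2,k)\ge2^k$ by Corollary~\ref{cor_lower}.

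The procedure goes through $C_0,C_1,\ldots,C_K$, and stops when it meets a gap or one of these two situations. To pass from a cell with label $(a,k)$, $a>0$, to the next cell, it calls itself on $a$ and applies the rules of Section~\ref{sec_basic}.

After the initial test whether $r>K$, all numbers involved have $O(K)$ bits. For $r\le1$ there are no recursive calls, and for $r\le2$ all calls have $a\le1$. So these inputs take polynomial time. In general there are at most $K$ recursive calls, and each has either $a\le2$ and $e(a)\le K$, or $e(a)\le\log_2K$. Let $T(K)$ be the largest running time, excluding the initial test, over inputs with $e(r)\le K$. Then $T(K)\le K^{O(1)}+K\cdot T(\lfloor\log_2K\rfloor)$ for $K\ge2$, so $T$ is bounded by a polynomial.
\end{proof}

\subsection{Heights of representations}

We use two facts from \cite[Section~2]{ENX}: every representation of $z$ has height at least $e(z)$, and $s(z)=z+2^{-\hmax(z)-1}$. By the second fact, for $h\ge e(z)$ we have $h\le\hmax(z)$ if and only if the cell $(z,z+2^{-h}]$ is split.

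\begin{proof}[Proof of Theorem~\ref{thm_more}(3)]
Since $x\fuse y\le\max\{x,y\}+1/2$, every representation of $z$ has height at least $2z$. So the condition is necessary. We prove that it is sufficient by induction on $h$. If $z<1$ then $e(z)=\hmax(z)$ and there is nothing to prove. Let $z\ge1$, and put $\delta=2^{-h}$.

If $h<2z+1$, then $z=(h-1)/2+i\delta$ with $1\le i\le2^{h-1}$. Take the complete binary tree of height $h-1$, and replace $i$ of its leaves by $0\fuse0$. Sibling subtrees differ in value by at most $1/2$, so this is a representation of $z$ of height $h$.

Now let $h\ge2z+1\ge3$. It is enough to write $z=x\fuse y$ with $x,y\in\ff$ and $|y-x|<1$, in such a way that $e(x)<h$ and $(y,y+2\delta]$ is a split cell. Indeed, we then have $2x,2y<2z\le h-1$. So by induction $y$ has a representation of height $h-1$, and $x$ has one of height $\min\{h-1,\hmax(x)\}$. Let $a=z+\delta-1$.

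If $a\in\ff$ and $e(a)<h$, take $x=a$ and $y=z-\delta$. The cell $(y,y+2\delta]$ is split because it ends at the limit $a+1$.

If $a\in\ff$ and $e(a)=h$, then $a\pm\delta\in\ff$ by Lemma~\ref{lem_basic}(a). Take $x=a+\delta$ and $y=z-2\delta$. The cell $(y,y+2\delta]$ ends at the limit $z=(a-\delta)+1$.

If $a\notin\ff$, take the canonical decomposition~\eqref{eq_canon} of $r=z+\delta$. Here $\mu$ and $\theta$ are multiples of $\delta$, so $\theta+\delta\le\mu$, and $r_1,r_2$ are multiples of $2\delta$. Take $x=r_1$ and $y=r_2-2\delta$. Both $z$ and $z+\delta/2$ are fusible. Lemma~\ref{lem_copy}, with $\theta+\delta$ and $\theta+\delta/2$ in place of $\theta$, shows that $|y-x|<1$ and that $y$ and $y+\delta$ are fusible. Hence $(y,y+2\delta]$ is split.
\end{proof}

\section{Discussion}\label{sec_discussion}

By Theorem~\ref{thm_structure}, the results about meek numbers in \cite[Section~7]{ENX} are results about $\ff$ itself. In particular, the algorithm \textsc{MeekSucc} given there computes the next fusible number.

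The algorithm of Theorem~\ref{thm_more}(2) is different from the algorithms \textsc{IsFusible} and \textsc{WeakSucc} of~\cite{ENX}. We have not analyzed the running times of those two.

Bufetov, Nivasch and Pakhomov~\cite{BNP} proved that the analogue of $\ff$ for the operation $(x_1+\cdots+x_n+1)/n$ has as its order type the Veblen ordinal $\varphi_{n-1}(0)$. For $n\ge3$ we do not know a description of this set like that of Theorem~\ref{thm_structure}, nor matching bounds for its gaps.

\begin{thebibliography}{BCW94}

\bibitem[BCW94]{BCW}
W.~Buchholz, A.~Cichon, and A.~Weiermann.
A uniform approach to fundamental sequences and hierarchies.
\emph{Mathematical Logic Quarterly}, 40:273--286, 1994.

\bibitem[BNP24]{BNP}
A.~I. Bufetov, G.~Nivasch, and F.~Pakhomov.
Generalized fusible numbers and their ordinals.
\emph{Annals of Pure and Applied Logic}, 175(1, Part A), 2024. arXiv:2205.11017.

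\bibitem[BW87]{BW}
W.~Buchholz and S.~Wainer.
Provably computable functions and the fast growing hierarchy.
In \emph{Logic and Combinatorics}, Contemporary Mathematics 65, pages 179--198. AMS, 1987.

\bibitem[ENX22]{ENX}
J.~Erickson, G.~Nivasch, and J.~Xu.
Fusible numbers and Peano Arithmetic.
\emph{Logical Methods in Computer Science}, 18(3):6:1--6:26, 2022. arXiv:2003.14342.

\bibitem[Eri10]{Eri}
J.~Erickson.
Fusible numbers.
Slides, 2010. \url{https://www.mathpuzzle.com/fusible.pdf}.

\bibitem[NS23]{NS}
G.~Nivasch and L.~Shiboli.
Ordinals and recursively defined functions on the reals.
arXiv:2311.17210, 2023.

\bibitem[Sch14]{Sch}
S.~Schmitz.
Complexity bounds for ordinal-based termination.
In \emph{Reachability Problems (RP 2014)}. arXiv:1407.5896.

\bibitem[Xu12]{Xu}
J.~Xu.
Survey on fusible numbers.
arXiv:1202.5614, 2012.

\end{thebibliography}

\end{document}
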